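\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Counterexamples to the List Square Coloring Conjecture
from One Linear Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The square $G^2$ of a graph $G$ is obtained by joining all pairs of vertices at
distance two. Kostochka and Woodall conjectured that its list chromatic number
$\chi_\ell(G^2)$ always equals its chromatic number $\chi(G^2)$. Kim and Park
refuted this by finding, for every prime $n\ge 3$, a graph $G$ whose square is
complete multipartite with $2n-1$ parts of size $n$, so that
$\chi_\ell(G^2)-\chi(G^2)\ge n-1$. We give a short, self-contained proof of their
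theorem, in which one linear equation in one unknown takes the place of the
analysis of orthogonal Latin squares. The proof works for prime powers as well.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. A coloring of the vertices is \emph{proper} if
the ends of every edge get different colors, and the \emph{chromatic number}
$\chi(G)$ is the fewest colors in a proper coloring of $G$. The \emph{list
chromatic number} $\chi_\ell(G)$ is the least $k$ such that, whenever each vertex
is given a list of $k$ colors, $G$ can be properly colored from the lists. Graphs
for which the two numbers agree are \emph{chromatic-choosable}.

The \emph{square} $G^2$ arises from $G$ by adding an edge between every two
vertices at distance two. Total graphs are squares, and Kostochka and Woodall
\cite{KW} proposed the following strengthening of the List Total Coloring
Conjecture \cite{BKW}.

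\begin{conjecture}[List Square Coloring Conjecture]\label{LSCC}
The square of every graph is chromatic-choosable.
\end{conjecture}

Write $K_{n*r}$ for the complete $r$-partite graph with all parts of size $n$.
Kim and Park \cite{KP} disproved Conjecture~\ref{LSCC}. For every prime $n\ge3$
they found a graph $G$ with
\begin{equation}\label{KPtheorem}
G^2\cong K_{n*(2n-1)}\qquad\text{and}\qquad \chi_\ell(G^2)-\chi(G^2)\ge n-1 .
\end{equation}
Their graph has two kinds of vertices, joined according to $n-1$ mutually
orthogonal Latin squares. Its square is determined in six lemmas, two of which
count the edges in families of edge-disjoint cliques. The inequality then follows
from a bound of Vetr\'{\i}k \cite{Vetrik}.

Kosar, Petrickova, Reiniger and Yeager \cite{KPRY} replaced the Latin squares by
affine planes and obtained unbounded gaps for all graph powers. The geometric
language shortens the argument for \eqref{KPtheorem}, but it leaves point--point,
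point--line and line--line pairs to be examined separately. Unbounded gaps were
also obtained from Cayley graphs \cite{KKP} and from bipartite graphs \cite{KPbip};
in the latter paper, common neighbors for one type of pair are found by solving
linear congruences. More recently, Hasanvand \cite{Hasanvand} gave a planar
counterexample on 12 vertices, and Noel \cite{Noel} disproved the List Total
Coloring Conjecture with a cubic graph on 20 vertices. These two small examples do
not yield \eqref{KPtheorem}. See \cite{Cranston} for a survey.

In this paper we prove \eqref{KPtheorem} with one kind of vertex, one adjacency
rule, and one computation that covers all pairs of vertices, adjacent in $G^2$ or
not. The rule is that of the Thas--Somma graph \cite{Thas,Somma}; see also
\cite[Proposition~12.5.1]{BCN} and \cite{CGSZ}. In its two-dimensional form, this
graph has a fiber of $n$ vertices over each point of the affine plane
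$\mathbb F_n^2$. It is antipodal of diameter three, with square $K_{n*n^2}$. Our
observation is that one may keep just the fibers over a set that meets every line,
since different fibers then stay within distance two. The classical example of such
a set is the union of the coordinate axes \cite{Jamison,BS}, and it has exactly
$2n-1$ points. We have not seen this derivation of \eqref{KPtheorem} elsewhere.

In the next section we define the graph, compute its square, and give the lists.
No result cited above is assumed. We then note that the same computation covers the
original graph of Kim and Park, which is a spanning subgraph of ours.

\section{Construction}

Fix a prime power $n$, and let $F$ be the field with $n$ elements; for prime $n$,
this is the integers modulo $n$. For $x,y\in F^2$, put $\det(x,y)=x_1y_2-x_2y_1$.

\begin{construction}\label{construction}
Let $S=(F\times\{0\})\cup(\{0\}\times F)$ be the union of the two axes of $F^2$, so
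that $|S|=2n-1$. On $S\times F$ define
\[
(x,a)\sim(y,b)\quad\Longleftrightarrow\quad a-b=\det(x,y).
\]
This relation is reflexive and symmetric, because $\det(x,x)=0$ and
$\det(y,x)=-\det(x,y)$. Let $G$ be the graph on $S\times F$ in which two distinct
vertices are adjacent when they are related.
\end{construction}

\begin{theorem}\label{square}
For every prime power $n$, the graph $G^2$ is $K_{n*(2n-1)}$, with parts
$\{x\}\times F$ for $x\in S$.
\end{theorem}

\begin{proof}
As $\sim$ is reflexive, $(x,a)$ and $(y,b)$ are at distance at most two if and only
if both are related to some vertex $(z,c)$, that is, $a-c=\det(x,z)$ and
$b-c=\det(y,z)$. Eliminating $c$, we see that this happens if and only if
\begin{equation}\label{key}
a-b=\det(x-y,z)\quad\text{for some } z\in S.
\end{equation}
If $x=y$, then \eqref{key} holds only when $a=b$. If $x\ne y$, then the linear
function $z\mapsto\det(x-y,z)$ is nonzero on at least one of the two axes. It takes
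every value of $F$ on that axis, so \eqref{key} holds for all $a$ and $b$.
\end{proof}

The lists in the next proof are of the kind used in \cite{Vetrik} and \cite{KP}.

\begin{theorem}\label{gap}
For every prime power $n\ge3$, we have $\chi_\ell(G^2)-\chi(G^2)\ge n-1$.
\end{theorem}

\begin{proof}
Take the $3n$ colors $F\times\{1,2,3\}$, and give $(x,a)$ the list
$(F\setminus\{a\})\times\{1,2,3\}$, of size $3n-3$. No color lies in all the lists
of a part, so each part needs at least two colors. Different parts cannot share a
color, so a proper coloring of $G^2$ from these lists would need $2(2n-1)>3n$
colors. Hence $\chi_\ell(G^2)\ge 3n-2$, whereas $\chi(G^2)=2n-1$.
\end{proof}

This completes the proof of \eqref{KPtheorem}. In particular,
Conjecture~\ref{LSCC} has infinitely many counterexamples, and the gap is unbounded.

\begin{remark}
Both theorems hold for the very graph $G_0$ constructed in \cite{KP}. There $n$ is
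prime and, with subscripts read in $F$, the vertices are $v_{k,j}$ and $w_{i,j}$
with $i\ne0$. The edges are $v_{k,j}v_{k',j}$ for $k\ne k'$, and
$w_{i,j}v_{k,\,j+i(k-1)}$. Put
\[
v_{k,j}=((k-1,0),j),\qquad w_{i,j}=((0,i),j),\qquad X=F\times\{0\}.
\]
Then $G_0$ consists of those edges of $G$ that have an end in $X\times F$. Let
$x,y\in S$ be distinct. If $x_2\ne y_2$, then \eqref{key} has a solution $z\in X$.
If $x_2=y_2$, then $x,y\in X$. Either way, every edge used in going from $(x,a)$
through $(z,c)$ to $(y,b)$ belongs to $G_0$. Thus $G_0^2=G^2$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{square} shows that $K_{n*r}$ is a square for every prime
power $n$ and \emph{every} $r\ge 2n-1$. Replace $F^2$ by $F^{2d}$, the determinant by
$\sum_{i=1}^d(x_{2i-1}y_{2i}-x_{2i}y_{2i-1})$, and $S$ by any set of $r$ points
containing the $2d$ coordinate axes. This gives all $r$ with
$2d(n-1)+1\le r\le n^{2d}$. As $d$ runs over the positive integers, these ranges
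leave no gaps, since $n^{2d}\ge4^d(n-1)\ge2(d+1)(n-1)$.
\end{remark}

\end{document}
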